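\documentclass[12pt]{amsart}

\usepackage[margin=2.9cm]{geometry}
\usepackage{amssymb,amsmath,bm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\transp}{\,^t}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bertrand and Meylan that a nondefective stationary lift for the model quadric of a generic submanifold $M\subset\C^N$ forces the $2$-jet determination of CR automorphisms of $M$. The point is that all partial indices of such a lift are equal to one. No explicit description of stationary discs is needed, and $M$ only has to be of class $\mathcal C^3$.
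\end{abstract}

\title[Partial indices and $2$-jet determination]{Partial indices of nondefective stationary lifts and $2$-jet determination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

By the classical work of Cartan, Tanaka, and Chern and Moser \cite{ch-mo}, an automorphism of a real analytic Levi nondegenerate hypersurface is determined by its $2$-jet at a point. In higher codimension this fails even for quadrics \cite{me,gr-me}, so an additional hypothesis is required.

For submanifolds of finite smoothness, the main tool has been the stationary discs of Lempert \cite{le} and Tumanov \cite{tu}. They give $2$-jet determination for Levi nondegenerate hypersurfaces \cite{be-bl}, for fully nondegenerate and $\mathfrak D$-nondegenerate submanifolds \cite{be-bl-me,be-me}, and for strongly pseudoconvex Levi generating ones \cite{tu3}. A different method, based on infinitesimal automorphisms of the model quadric, is developed in \cite{tu4} for manifolds and maps of class $\mathcal C^5$. Recently, Bertrand and Meylan \cite{BM} defined the defect of a \emph{lift} of a stationary disc and showed that one nondefective lift for the model quadric is enough. We give a simpler proof of their theorem, in the following form. A lift is called \emph{regular} if the Levi form is nondegenerate in each conormal direction that the lift takes on the unit circle (Definition \ref{defi}).

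\begin{theo}\label{theomain}
Let $M\subset\C^N$ be a generic real submanifold of class $\mathcal C^3$, strongly Levi nondegenerate at $0$. Suppose that the model quadric of $M$ has a nondefective regular stationary lift. Then two germs at $0$ of $\mathcal C^3$ CR automorphisms of $M$ with the same $2$-jet at $0$ coincide.
\end{theo}

The main theorem of \cite{BM} is announced there as Theorem 0.1. It is stated precisely and proved as Theorem 2.22, for $M$ of class $\mathcal C^4$ and for lifts belonging to the explicit family \cite[(1.5)]{BM}. Every lift in that family is regular (Remark \ref{remform}), so Theorem \ref{theomain} contains that result. Nonregular lifts are not treated in \cite{BM}, and we make no claim about them.

The proof in \cite{BM} parametrizes lifts by the solution of a quadratic matrix equation. It computes the defect as the corank of a triple matrix series, and identifies this series with the Jacobian of a $1$-jet map found in \cite{be-me2,be-me-ko}. It then relies on a Riemann--Hilbert problem with pointwise constraints \cite{be-bl-me}, on a topological filling argument \cite{be-me}, and on unique continuation for CR maps. We use none of these steps. A determinant shows that the $2N$ partial indices of a regular lift add up to $2N$, and an index $\le 0$ produces a defect. So for a nondefective lift all indices equal $1$, and in a suitable holomorphic frame the linearized boundary condition is
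$$u=\zeta\bar u .$$
Existence and uniqueness of nearby lifts then follow by inspecting Fourier coefficients. Apart from textbook analysis, we quote only the Birkhoff factorization and the Baouendi--Treves approximation theorem.

Several ingredients come from earlier work. The general plan, which is to rescale as in \cite{pi} and show that an automorphism fixes many stationary discs, is that of \cite{be-bl,be-bl-me,tu3}. Perturbation of discs by means of indices is due to Forstneri\v c \cite{fo} and Globevnik \cite{gl}, and \v Cerne \cite{ce} relates it to the conormal bundle of a general fibration. The sum of the indices was computed in \cite{be-bl-me} for special lifts, and their role in the jet determination of discs appears in the appendix of \cite{be-me}. For the sphere the indices are known to equal $1$, see \cite{cgs}. Evaluation of lifts at two boundary points is used in \cite{tu,sc-tu,tu3}. Proposition \ref{propuniq} is in the spirit of the boundary Schwarz lemma of Burns and Krantz \cite{bu-kr}.

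Section 1 contains the definitions and the two quoted theorems. In Section 2 we compute the partial indices, deduce existence and uniqueness of lifts, and prove Theorem \ref{theomain} in 2.4.

\section{Preliminaries}

\subsection{Generic submanifolds and their dilations}
Write $Z=(z,w)\in\C^n\times\C^d=\C^N$. Near $0$, the submanifold $M$ is the zero set of $r=(r_1,\dots,r_d)$, where
$$r_j=\rho_j-R_j(z,\im w),\qquad \rho_j=\re w_j-\transp\bar zA_jz .$$
The matrices $A_j$ are Hermitian. The functions $R_j$ are of class $\mathcal C^3$ and have no Taylor terms of weight $\le2$ at $0$, where $z$ has weight $1$ and $\im w$ has weight $2$. The \emph{model quadric} is $Q=\{\rho=0\}$. Strong Levi nondegeneracy means that some real linear combination of the $A_j$ is invertible.

For $t>0$ let $\delta_t(z,w)=(tz,t^2w)$. Then $M_t=\delta_t^{-1}(M)$ is defined by $r^t=t^{-2}r\circ\delta_t$. Put $M_0=Q$ and $r^0=\rho$. By Taylor's formula, on any fixed ball $r^t$ depends continuously on small $t\ge0$ in the $\mathcal C^3$ norm. Each $M_t$ is a graph over $\C^n\times\R^d$ for the projection $\pi(z,w)=(z,\im w)$.

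\subsection{Stationary lifts and their defect}
Let $\Delta$ be the unit disc. An \emph{analytic disc} is a continuous map on $\overline\Delta$ which is holomorphic in $\Delta$. We use coordinates $(z,w,\tilde z,\tilde w)$ on $T^*\C^N=\C^{2N}$, with $\tilde z,\tilde w$ written as rows. The conormal space $N_Z^*M$ is the real span of the $\partial r_j(Z)$. Equivalently, it consists of the complex covectors whose real part vanishes on $T_ZM$. For $\zeta\in\partial\Delta$ set
$$\mathcal NM(\zeta)=\{(Z,\tilde Z)\ |\ Z\in M,\ \tilde Z\in\zeta N^*_ZM\setminus\{0\}\}.$$
A \emph{stationary lift} for $M$ is an analytic disc $\bm f=(f,\tilde f)$ in $T^*\C^N$ such that $\bm f(\zeta)\in\mathcal NM(\zeta)$ for all $\zeta\in\partial\Delta$.

Let $r_z,r_w$ be the complex Jacobian matrices of $r$, and put $\gamma=\frac12\tilde w\,r_w^{-1}$ and $\eta=\tilde z-2\gamma r_z$. Off the zero section, $\mathcal NM(\zeta)$ is the zero set of the $\R^{2N}$-valued function
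$$\tilde r(\zeta,\cdot)=\big(r,\ \eta+\bar\eta,\ i(\eta-\bar\eta),\ i(\bar\zeta\gamma-\zeta\bar\gamma)\big).$$
We write $\tilde r^t$ for the corresponding function for $M_t$. On any fixed ball it depends continuously on small $t\geq 0$ in the $\mathcal C^2$ norm. For the quadric,
$$\gamma=\tilde w,\qquad \eta=\tilde z+2\sum_j\tilde w_j\transp\bar zA_j,$$
and $\tilde\rho=\tilde r^0$ is the system of defining functions used in \cite{BM}.

Let $\bm f_0=(f_0,\tilde f_0)=(h,g,\tilde h,\tilde g)$ be a stationary lift for $Q$. On $\partial\Delta$ we have $\tilde g=\zeta c/2$ with $c:\partial\Delta\to\R^d$. We set
$$A(\zeta)=\sum_jc_j(\zeta)A_j,\qquad G(\zeta)=\partial\tilde\rho\big(\zeta,\bm f_0(\zeta)\big),$$
where $\partial\tilde\rho$ is the $2N\times2N$ complex Jacobian matrix with respect to $(z,w,\tilde z,\tilde w)$.

\begin{defi}\label{defi}
The lift $\bm f_0$ is \emph{regular} if $A(\zeta)$ is invertible for all $\zeta\in\partial\Delta$. Following \cite[Definition 2.4]{BM}, it is \emph{defective} if there is a continuous row vector $\tilde c:\partial\Delta\to\R^{2N}$, not identically zero, such that $\tilde c\,G$ extends holomorphically to $\Delta$.
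\end{defi}

\begin{remark}\label{remform}
For the lifts \cite[(1.5)]{BM}, one has $c(\zeta)=b+a(\bar\zeta-1)+\bar a(\zeta-1)$, where $\sum b_jA_j$ is invertible and $a\in\C^d$ is small. These lifts are therefore regular. They are also smooth on $\overline\Delta$ and satisfy $f_0(1)=0$.

The last two properties can be assumed for any regular lift. Since $c$ is real and $\zeta c$ extends holomorphically, $c$ is a trigonometric polynomial. The equation $\eta=0$ gives $\transp\bar h=-\zeta^{-1}\tilde hA(\zeta)^{-1}$ on $\partial\Delta$, so $h$ extends holomorphically across $\partial\Delta$ by reflection. Hence $h$, $\tilde h$, $\re g$, and therefore $g$, are real analytic on $\partial\Delta$. Next, the affine maps
$$z\mapsto z+z^0,\qquad w_j\mapsto w_j+w_j^0+2\transp\overline{z^0}A_jz,\qquad (z^0,w^0)\in Q,$$
act transitively on $Q$, and their cotangent lifts preserve $\tilde w$ and $\tilde\rho$. They leave $A(\zeta)$ unchanged and multiply $G$ on the right by a constant invertible matrix. So we may arrange that $f_0(1)=0$.
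\end{remark}

\subsection{Two classical theorems}
Fix $\alpha$ with $3/4<\alpha<1$. The first theorem is the Birkhoff factorization, in the form given in \cite[Lemma 5.1]{gl}.

\begin{theo}\label{theobirk}
Let $G:\partial\Delta\to GL_m(\C)$ be smooth. There are integers $\kappa_1,\dots,\kappa_m$, called the partial indices, and a map $\Theta:\overline\Delta\to GL_m(\C)$ of class $\mathcal C^\alpha$, holomorphic in $\Delta$, such that on $\partial\Delta$
$$-G^{-1}\overline G=\Theta\Lambda\overline\Theta^{-1},\qquad \Lambda=\diag(\zeta^{\kappa_1},\dots,\zeta^{\kappa_m}).$$
\end{theo}

The second is due to Baouendi and Treves \cite{ba-tr}; see also \cite[Chapter 13]{bo}.

\begin{theo}\label{theobt}
Let $M\ni0$ be a generic submanifold of class $\mathcal C^2$, and let $\phi$ be a $\mathcal C^1$ CR function on $M$ near $0$. Then $\phi$ is a uniform limit of holomorphic polynomials on some neighborhood of $0$ in $M$.
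\end{theo}

By the maximum principle, $\phi\circ f$ then extends from $\partial\Delta$ to an analytic disc whenever $f$ is an analytic disc with boundary in that neighborhood.

\section{Nondefective stationary lifts}

Throughout this section, $\bm f_0$ is a nondefective regular stationary lift for $Q$. By Remark \ref{remform}, it is smooth and we may assume $f_0(1)=0$.

\subsection{The partial indices}

\begin{prop}\label{propind}
The matrix $G$ is invertible on $\partial\Delta$, and all its partial indices are equal to $1$.
\end{prop}

\begin{proof}
Replace the rows $\partial(\eta+\bar\eta)$ and $i\partial(\eta-\bar\eta)$ of $G$ by $\partial\bar\eta$ and $\partial\eta$. This multiplies $\det G$ by a nonzero constant. Order the functions as $\bar\eta$, $\rho$, $i(\bar\zeta\gamma-\zeta\bar\gamma)$, $\eta$, and the variables as $z,w,\tilde w,\tilde z$. The matrix becomes
$$\begin{pmatrix}
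\bar\zeta A(\zeta)&0&0&0\\
*&\frac12I_d&0&0\\
0&0&i\bar\zeta I_d&0\\
0&0&*&I_n
\end{pmatrix}.$$
So $\det G$ is a nonzero constant times $\bar\zeta^N\det A(\zeta)$. Since $\det A(\zeta)$ is real and never zero, $G$ is invertible and $\det G$ has winding number $-N$.

Apply Theorem \ref{theobirk} and put $H=G\Theta$. The factorization reads
\begin{equation}\label{eqH}
\overline H=-H\Lambda .
\end{equation}
As $\det\Theta$ has no zero on $\overline\Delta$, the winding number of $\det H$ is also $-N$. Taking determinants and winding numbers in \eqref{eqH} gives
\begin{equation}\label{eqsum}
\kappa_1+\dots+\kappa_{2N}=2N .
\end{equation}
Suppose that $\kappa_j\le0$ for some $j$. Let $e_j$ be the $j$th coordinate row vector and set
$$\tilde c=i(1+\zeta^{-\kappa_j})\,e_jH^{-1}.$$
By \eqref{eqH}, the conjugate of $e_jH^{-1}$ is $-\zeta^{-\kappa_j}e_jH^{-1}$, so $\tilde c$ is real. It is continuous and not identically zero, and $\tilde c\,G=i(1+\zeta^{-\kappa_j})e_j\Theta^{-1}$ extends holomorphically to $\Delta$. This is impossible since $\bm f_0$ is nondefective. Thus every $\kappa_j$ is at least $1$, and \eqref{eqsum} forces equality.
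\end{proof}

We keep the notation $\Theta$ and $H$. Since $\overline H=-\zeta H$, the real differential of $\tilde\rho(\zeta,\cdot)$ at $\bm f_0(\zeta)$ is given by
\begin{equation}\label{eqlin}
d\tilde\rho\,(\Theta u)=2\re(Hu)=H\,(u-\zeta\bar u),\qquad u\in\C^{2N}.
\end{equation}

\subsection{Lifts with two prescribed boundary points}
Let $\mathcal A$ be the Banach space of analytic discs in $\C^{2N}$ of class $\mathcal C^\alpha$, with the H\"older norm $\|\cdot\|_\alpha\geq\|\cdot\|_\infty$.

\begin{prop}\label{propex}
For every $\varepsilon>0$ there are $t_0>0$ and open sets $U\ni0$ and $V\ni\pi f_0(-1)$ in $\C^n\times\R^d$ with the following property. For $0\le t<t_0$, $p\in U$ and $q\in V$, there is a stationary lift $\bm f=(f,\tilde f)\in\mathcal A$ for $M_t$ such that
$$\|\bm f-\bm f_0\|_\alpha<\varepsilon,\qquad \pi f(1)=p,\qquad\pi f(-1)=q.$$
\end{prop}

\begin{proof}
For $\bm f\in\mathcal A$ near $\bm f_0$, set
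$$\Psi_t(\bm f)=\big(\tilde r^t(\cdot,\bm f),\ \pi f(1),\ \pi f(-1)\big)\in\mathcal C^\alpha(\partial\Delta,\R^{2N})\times(\C^n\times\R^d)^2 .$$
The composition $(\phi,\bm f)\mapsto\phi(\cdot,\bm f)$ is continuous from $\mathcal C^1\times\mathcal C^\alpha$ to $\mathcal C^\alpha$, as one sees by writing increments of $\phi$ as integrals of $d\phi$. Applying this to $\tilde r^t$ and to its first derivatives, we see that $\Psi_t$ is differentiable, and that $\Psi_t(\bm f)$ and $d\Psi_t(\bm f)$ are continuous in $(t,\bm f)$. By the implicit function theorem, it suffices to show that $d\Psi_0(\bm f_0)$ is onto and has finite dimensional kernel.

Write tangent vectors as $\Theta u$ with $u\in\mathcal A$. By \eqref{eqlin}, the first component of $d\Psi_0(\bm f_0)$ is $u\mapsto H(u-\zeta\bar u)$. Given $\psi\in\mathcal C^\alpha(\partial\Delta,\R^{2N})$, the function $\chi=H^{-1}\psi$ satisfies $\chi=-\zeta\bar\chi$. In terms of Fourier coefficients, $\chi_{1-k}=-\overline{\chi_k}$. Hence $u=\sum_{k\ge1}\chi_k\zeta^k$ solves $u-\zeta\bar u=\chi$, and $u\in\mathcal A$ by Privalov's theorem. So the first component is onto.

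Its kernel consists of the discs $u=\xi+\zeta\bar\xi$ with $\xi\in\C^{2N}$. For these, $u(1)=2\re\xi$ and $u(-1)=2i\im\xi$ range independently over $\R^{2N}$ and $i\R^{2N}$. By \eqref{eqlin}, $\Theta(1)\R^{2N}$ and $\Theta(-1)i\R^{2N}$ are the tangent spaces of $\mathcal NQ(1)$ at $\bm f_0(1)$ and of $\mathcal NQ(-1)$ at $\bm f_0(-1)$. Each projects onto a tangent space of $Q$, and then by $\pi$ onto $\C^n\times\R^d$. So the last two components map this kernel onto $(\C^n\times\R^d)^2$.
\end{proof}

\subsection{Uniqueness at a boundary point}
In the next statement, the lifts only need to be close to $\bm f_0$ in the uniform norm.

\begin{prop}\label{propuniq}
There is $\varepsilon>0$ with the following property. Let $0\le t<\varepsilon$, and let $\bm f_1,\bm f_2$ be stationary lifts for $M_t$ with $\|\bm f_j-\bm f_0\|_\infty<\varepsilon$ for $j=1,2$. If $(\bm f_1-\bm f_2)/(1-\zeta)^2$ belongs to $L^2(\partial\Delta)$, then $\bm f_1=\bm f_2$.
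\end{prop}

\begin{proof}
Write $\bm f_1-\bm f_2=\Theta u$, where $u$ is an analytic disc. On $\partial\Delta$,
$$0=\tilde r^t(\zeta,\bm f_1)-\tilde r^t(\zeta,\bm f_2)=\Big(\int_0^1d\tilde r^t\big(\zeta,\bm f_2+s(\bm f_1-\bm f_2)\big)\,ds\Big)\Theta u .$$
As $\varepsilon\to0$, the integral tends uniformly to $d\tilde\rho(\zeta,\bm f_0)$. By \eqref{eqlin}, we can therefore choose $\varepsilon$, independently of $t,\bm f_1,\bm f_2$, so that
$$|u-\zeta\bar u|\le|u|\quad\mbox{on }\partial\Delta .$$
The factor $\zeta/(1-\zeta)^2=-|1-\zeta|^{-2}$ is real on $\partial\Delta\setminus\{1\}$. So the function $v=\zeta u/(1-\zeta)^2\in L^2(\partial\Delta)$ also satisfies $|v-\zeta\bar v|\le|v|$.

For $s>1$ we have $|s-\zeta|\ge|1-\zeta|$ on $\partial\Delta$. By dominated convergence, $v$ is the $L^2$ limit of the analytic discs $\zeta u/(s-\zeta)^2$ as $s\downarrow1$. Hence $v$ has only frequencies $\ge1$, while $\zeta\bar v$ has only frequencies $\le0$. The two functions are orthogonal, and
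$$2\|v\|_{L^2}^2=\|v-\zeta\bar v\|_{L^2}^2\le\|v\|^2_{L^2}.$$
Thus $v=0$.
\end{proof}

\subsection{Jet determination of CR automorphisms}

\begin{proof}[Proof of Theorem \ref{theomain}]
Composing one automorphism with the inverse of the other, we obtain a germ $F$ of a $\mathcal C^3$ CR automorphism of $M$ whose $2$-jet at $0$ is that of the identity. We must show that $F$ is the identity.

\smallskip
\noindent\emph{Step 1: the action of $F$ on lifts.}
Since $M$ is generic and $F$ is CR, the differential $d_ZF$ extends uniquely from $T_ZM$ to a complex linear map $F'(Z)$ of $\C^N$. The matrix $F'$ is of class $\mathcal C^2$, and $dF_k=\sum_jF'_{kj}\,dZ_j$ on $M$. Applying $d$ and taking the wedge product with all $dZ_l$, $l\ne j$, gives
$$dF'_{kj}\wedge dZ_1\wedge\dots\wedge dZ_N=0\quad\mbox{on }M.$$
This says that the entries of $F'$ are CR functions. Hence so are the entries of $(F')^{-1}$ near $0$.

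The assumption on the $2$-jet gives $|F(Z)-Z|\le C|Z|^3$ and $|F'(Z)^{-1}-I|\le C|Z|^2$ near $0$. Let $F_t=\delta_t^{-1}\circ F\circ\delta_t$. For $t\le 1$ we have $\|\delta_t\|=t$ and $\|\delta_t^{-1}\|=t^{-2}$. So for small $t>0$, on the part of $M_t$ in any fixed ball,
\begin{equation}\label{eqF}
|F_t(Z)-Z|\le Ct|Z|^3,\qquad|F_t'(Z)^{-1}-I|\le Ct|Z|^2 .
\end{equation}

Take $\varepsilon$ from Proposition \ref{propuniq}, and take $t_0,U,V$ from Proposition \ref{propex} applied with $\varepsilon/2$. For any lift $\bm f$ for $M_t$ given by the latter, define on $\partial\Delta$
$$F_{t*}\bm f=\big(F_t\circ f,\ \tilde f\,(F_t'\circ f)^{-1}\big).$$
These lifts $\bm f$ are uniformly bounded. So for all small $t$, Theorem \ref{theobt} applies to $F$ and $(F')^{-1}$ along each disc $\delta_t\circ f$, and $F_{t*}\bm f$ extends to an analytic disc. It is a stationary lift for $M_t$, because $F_t'(Z)$ maps $T_ZM_t$ onto $T_{F_t(Z)}M_t$. By \eqref{eqF},
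\begin{equation}\label{eqclose}
|F_{t*}\bm f-\bm f|\le C't\,|f|^2\quad\mbox{on }\partial\Delta,
\end{equation}
with $C'$ independent of $t$ and $\bm f$. We now fix $0<t<\min(t_0,\varepsilon)$ so small that all of the above holds and $\|F_{t*}\bm f-\bm f_0\|_\infty<\varepsilon$ for all these lifts.

\smallskip
\noindent\emph{Step 2: $F_t$ fixes the points of $M_t$ over $V$.}
Let $q\in V$, and choose $\bm f$ with $\pi f(1)=0$ and $\pi f(-1)=q$. Then $f(1)=0$, so $f(\zeta)=O(|1-\zeta|^\alpha)$. By \eqref{eqclose},
$$\frac{F_{t*}\bm f-\bm f}{(1-\zeta)^2}=O\big(|1-\zeta|^{2\alpha-2}\big),$$
which is square integrable since $\alpha>3/4$. Proposition \ref{propuniq} gives $F_{t*}\bm f=\bm f$. In particular $F_t$ fixes $f(-1)$, which is the point of $M_t$ over $q$.

\smallskip
\noindent\emph{Step 3: $F_t$ fixes the points of $M_t$ over $U$.}
Let $p\in U$, and choose $\bm f$ with $\pi f(1)=p$ and $\pi f(-1)\in V$. Then $\pi f(\zeta)\in V$ on an arc of $\partial\Delta$ around $-1$. By Step 2, the analytic disc $F_t\circ f-f$ vanishes on this arc, so it vanishes identically. Hence $F_t$ fixes $f(1)$, the point of $M_t$ over $p$.

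Since $U$ is a neighborhood of $0$, the germ of $F_t$ at $0$ is the identity, and so is that of $F$.
\end{proof}

\begin{remark}
Although the proof does not need it, the partial indices also explain the link between defect and $1$-jets in \cite[Theorem 2.14]{BM}. For any regular lift, the following are equivalent:
\begin{enumerate}
\item the lift is nondefective;
\item all its partial indices equal $1$;
\item no nonzero analytic disc $\bm v$ with $\re(G\bm v)=0$ on $\partial\Delta$ is $O(|1-\zeta|^2)$.
\end{enumerate}
Proposition \ref{propind} shows that (1) implies (2). Assume (2). If $\tilde c$ is real and $\tilde c\,G$ extends holomorphically, then so does $\psi=\tilde cH$. Since $\bar\psi=-\zeta\psi$, we get $\psi=0$, which gives (1). Also, the solutions $\Theta(\xi+\zeta\bar\xi)$ of $\re(G\bm v)=0$ satisfy the bound in (3) only for $\xi=0$. Finally, if (2) fails, then some $\kappa_j\ge2$ by \eqref{eqsum}, which holds for every regular lift. The disc $\bm v=(1-\zeta)^2(1+\zeta^{\kappa_j-2})\,\Theta\transp e_j$ then violates (3).
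\end{remark}

\end{document}
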